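\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Psef}{\overline{Eff}}

\begin{document}

\title{Effective cones of $\mathbb{P}^n$ blown up at very general points}
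\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for all $n$ and $r$, whether the effective cone of the blowup $X$ of $\pr^n$ at $r$ very general points is rational polyhedral up to symmetry. Some group of lattice automorphisms acts on it with a rational polyhedral fundamental domain if and only if $-K_X$ is effective. This happens when the Weyl group is finite or affine, and in exactly one further case: nine points in $\pr^3$. In all these cases the cone is spanned by $-K_X$ and a single Weyl orbit.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

On a Mori dream space the cone of effective divisors is rational polyhedral, and it organises all rational contractions of the variety \cite{HK00}. On a Calabi-Yau variety this cone may have infinitely many extremal rays. The cone conjecture \cite{Mor93,Kaw97,Tot10} proposes a substitute: cones of divisors should be rational polyhedral up to the action of a group.

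The same behaviour occurs outside the Calabi-Yau setting, provided that one allows symmetries of the N\'eron-Severi lattice which do not come from automorphisms; see \cite{SX23,LSX26}. It is then natural to ask where it stops. In this article we answer this question for the effective cones of blowups of projective space. It stops exactly where the anticanonical class ceases to be effective.

\subsection{The effective cone and the Weyl group}

For $n\geq 2$ and $r\geq n+2$, write $X_{n,r}$ for the blowup of $\pr^n$ at $r$ very general points, and $E_1,\dots,E_r$ for the exceptional divisors. Cremona transformations give an action of the Weyl group $\W$ of the diagram $T_{2,n+1,r-n-1}$ on $\Eff(X_{n,r})$, see \cite{Dol83,Muk04}. By the work of Mukai \cite{Muk04} and of Castravet and Tevelev \cite{CT06}, this cone is rational polyhedral precisely when $\W$ is finite, and it is then spanned by $\W\cdot E_r$.

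The group $\W$ is affine for $(n,r)=(2,9),(3,8),(5,9)$. The first case is classical. In the second, Stenger and Xie \cite{SX23} proved that the effective cone is spanned by $\W\cdot E_8$ and the anticanonical class. Our main result determines how far their theorem extends, and shows that beyond this range neither more orbits nor a different group can repair it. Set
\[
r_0(2)=r_0(3)=10,\quad r_0(4)=9,\quad r_0(5)=10,\quad r_0(n)=n+4\ \text{ for } n\geq 6.
\]

\begin{thm}\label{main}
Let $X=X_{n,r}$. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item $-K_X\in\Eff(X)$.
\item $r<r_0(n)$; that is, $\W$ is finite or affine, or $(n,r)=(3,9)$.
\item $\Eff(X)$ is spanned by $\W\cdot E_r$ and $-K_X$.
\item $\Eff(X)$ is spanned by finitely many $\W$-orbits.
\item $\W$ acts on $\Eff(X)$ with a rational polyhedral fundamental domain.
\item Some subgroup of $\GL\big(N^1(X)\big)$ acts on $\Eff(X)$ with a rational polyhedral fundamental domain.
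\end{enumerate}
\end{thm}

Unlike the theorem of Mukai, Castravet and Tevelev, the answer does not depend on the Weyl group alone. The varieties $X_{3,9}$ and $X_{4,9}$ both have the hyperbolic diagram $T_{2,4,5}$, and they lie on opposite sides. For the first of them we obtain the whole pseudoeffective cone. Orthogonality below refers to the $\W$-invariant form \eqref{eq:form}.

\begin{cor}\label{main:nine}
Let $Q\subset X_{3,9}$ be the quadric through the nine points, and let $\mathcal P\subset Q^\perp$ be the closed half of the cone $\{(D,D)\geq0\}$ which contains $Q+E_9$. Then $\Psef(X_{3,9})$ is spanned by $Q$, $\W\cdot E_9$ and $\mathcal P$. The boundary rays of $\mathcal P$ form a $7$-sphere. Except for those spanned by $\W\cdot(Q+E_9)$, they are extremal in $\Psef(X_{3,9})$ and not effective.
\end{cor}

\subsection{The pseudoeffective cone}

One might suspect that the negative part of Theorem \ref{main} is caused by a few missing boundary classes. Our second result excludes this, with the possible exception of one series. Here $\overline C$ is the closed fundamental chamber of $\W$.

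\begin{thm}\label{main:psef}
Let $X=X_{n,r}$, and assume that $n\leq5$ or $r\neq n+4$. Then $\Psef(X)\cap\overline C$ is polyhedral if and only if $-K_X\in\Eff(X)$.
\end{thm}

For $r\geq n+8$ the negative statements reduce to ten points in the plane. There much more is now known: OpenAI proved Nagata's conjecture \cite{OAI26a}, as well as its analogue in higher dimension for large numbers of points \cite{OAI26b}. In $\pr^n$ it suffices to take $r\geq3^n$, see \cite{Ito26}. Laface and Ugaglia \cite{LU26} showed that the nef cone of $X_{3,r}$ is polyhedral only for $r\leq8$. The difficulty in our theorems lies in the range $n+4\leq r\leq n+7$, which reduces to the three varieties $X_{3,10}$, $X_{4,9}$ and $X_{6,10}$. Our proofs do not use Nagata's conjecture.

We do not describe $\Psef(X_{n,r})$ when $r\geq r_0(n)$. Already for $X_{2,10}$ this is the subject of the $(-1)$-curves conjecture.

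\subsection{Outline of the proof}

The positive part of Theorem \ref{main} is elementary. As in \cite{DVL07,SX23}, we decompose classes in standard form.

For the negative part, let $r=r_0(n)$. We use an isotropic effective class $\delta$ attached to an affine subdiagram, and prove two statements. First, for every $\epsilon>0$ the class $-K_X+\epsilon H+t\delta$ is effective for $t\gg0$. Second, no class of the form $-K_X+t\delta$ is effective. Thus the tangent cone of $\Eff(X)$ along $\delta$ is not closed, and we show that no group action can account for this. A related phenomenon, a non-exposed extremal ray, was found for cones of curves in \cite{LU26}.

Both statements are proved with rank two bundles on the plane blown up at nine or ten points. These bundles, and the determinantal divisors they define on the Gale dual side, go back to Mukai \cite{Muk05}; see also \cite{CCF19,ACKM26}. For $n+7$ and $n+5$ points, the second statement comes from a discriminant and a fundamental group. For $n+4$ points we let one Gale dual point move. The Pl\"ucker coordinates of a hypothetical linear system then give a divisor on a blowup of type $X_{N,N+7}$, and a Cremona transformation forces its class to be one that we have already excluded.

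\section{Notation and preliminaries}

All varieties are defined over $\C$.

\subsection{Notation}

Let $X=X_{n,r}$. The lattice $N^1(X)$ has the basis $H,E_1,\dots,E_r$, where $H$ is the class of a hyperplane. A real class is \emph{effective} if it lies in the convex cone $\Eff(X)$ spanned by effective divisors, and $\Psef(X)$ is the closure of this cone. A rational class is effective if and only if a positive multiple has a non-zero section. We write $D=(d;m_1,\dots,m_r)$ for $dH-\sum m_iE_i$, with exponents denoting repetition, and we use:
\begin{itemize}[leftmargin=*]
\item the linear forms $k_i(D)=d-m_i$, which, like $d$, are non-negative on $\Eff(X)$;
\item the bilinear form of signature $(1,r)$
\begin{equation}\label{eq:form}
(D,D')=(n-1)dd'-\sum m_im_i';
\end{equation}
\item the canonical degree $\deg_KD=\frac1{n-1}(D,K_X)=\sum m_i-(n+1)d$;
\item the map $\iota\colon N^1(X_{n,r})_\R\to N^1(X_{n+1,r+1})_\R$, $(d;m_1,\dots,m_r)\mapsto(d;d,m_1,\dots,m_r)$.
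\end{itemize}
The map $\iota$ preserves $(\cdot,\cdot)$ and $\deg_K$, and its image is the hyperplane $k_1=0$.

\begin{lem}\label{lem:cone}
A class $D$ is effective, respectively pseudoeffective, if and only if $\iota(D)$ is.
\end{lem}

\begin{proof}
Taking cones with vertex at the first point gives one implication. Conversely, make this point the coordinate point of a variable $w$. A non-zero section of $(d;d-k,m_1,\dots,m_r)$ is a form of some degree $j\leq k$ in $w$. Its $j$-th derivative in $w$ is a non-zero section of $(d-j;m_1-j,\dots,m_r-j)$ on $X_{n,r}$. Take $k=0$ for the first statement, and pass to the limit for the second.
\end{proof}

\subsection{The Weyl group}\label{subsec:weyl}

The group $\W$ is generated by the reflections $D\mapsto D+(D,\alpha_i)\alpha_i$ in the roots
\[
\alpha_0=H-E_1-\dots-E_{n+1},\qquad \alpha_i=E_i-E_{i+1}\quad(1\leq i<r).
\]
It fixes $K_X$. Since the points are very general, it preserves $h^0$, hence $\Eff(X)$; see \cite{Dol83,Muk04}. The map $\iota$ sends simple roots to simple roots. The chamber $\overline C$ is defined by $(D,\alpha_i)\geq0$ for all $i$, that is, by
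\begin{equation}\label{eq:chamber}
k_1\leq\dots\leq k_r,\qquad k_1+\dots+k_{n+1}\geq2d.
\end{equation}
It is a fundamental domain for the Tits cone $\W\cdot\overline C$, which is convex \cite[\S5.13]{Hum90}.

If $d$ is bounded below on the orbit of an integral class, then this orbit meets $\overline C$: minimise $d$ and reorder the multiplicities. In particular $\Eff(X)\subset\W\cdot\overline C$.

\subsection{Cones of polyhedral type}

We say that $\Eff(X)$ is \emph{of polyhedral type} if $\Eff(X)=G\cdot\Pi$ for a subgroup $G\subset\GL(N^1(X))$ and a rational polyhedral cone $\Pi$. We will use the Siegel property \cite[Theorem 3.8]{Loo14} in the following form. If $G\subset\GL(N^1(X))$ preserves $\Eff(X)$ and $\Pi_1,\Pi_2\subset\Eff(X)$ are rational polyhedral cones, then there are only finitely many sets $g\Pi_1\cap\Pi_2$ with $g\in G$.

\begin{lem}\label{lem:star}
Assume that $\Eff(X)=G\cdot\Pi$ as above. Let $x\neq0$ be an integral effective class, with stabiliser $G_x$. Then there is a rational polyhedral cone $\Pi'\subset\Eff(X)$ such that
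\[
\Eff(X)+\R x=G_x\cdot\Pi'+\R x.
\]
In particular, if $\Eff(X_{n,r+1})$ is of polyhedral type, then so is $\Eff(X_{n,r})$.
\end{lem}

\begin{proof}
By the Siegel property, $G\cdot x\cap\Pi$ is a finite set $\{g_1^{-1}x,\dots,g_s^{-1}x\}$. Put $\Pi'=\sum g_j\Pi$. Given $y\in\Eff(X)$, the segment from $x$ to $x+y$ lies in a rational polyhedral subcone of $\Eff(X)$, so finitely many translates of $\Pi$ cover it. One of them, say $g\Pi$, contains $x$ and $x+\epsilon y$ for some $\epsilon>0$. Then $g\in G_xg_j$ for some $j$, and hence $y\in G_x\cdot\Pi'+\R x$. The other inclusion is clear.

For the last statement take $x=E_{r+1}$, and note that $\Eff(X_{n,r})$ is the image of $\Eff(X_{n,r+1})$ modulo $\R E_{r+1}$.
\end{proof}

\subsection{The plane blown up at nine points}\label{subsec:nine}

Let $S=X_{2,9}$, and let $\Gamma\in|{-}K_S|$ be the strict transform of the smooth cubic through the nine points. By moving the points along the cubic, one sees that $\Pic(S)\to\Pic(\Gamma)$ is injective. Hence
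\begin{equation}\label{eq:meets}
\Gamma^2=0,\quad\text{and}\quad B\cdot\Gamma>0\ \text{ for every irreducible curve } B\neq\Gamma.
\end{equation}
Moreover, $S\setminus\Gamma$ is simply connected. Indeed, it contains the complement of the cubic in $\pr^2$ as a Zariski open subset. The fundamental group of this subset is cyclic, generated by a meridian, and a meridian can be chosen in $E_1\setminus\Gamma\simeq\C$.

We call a non-zero vector bundle on $\Gamma$ \emph{pure of slope $\mu$} if it is an iterated extension of line bundles of degree $\mu$. Tensor products and symmetric powers of pure bundles are pure. A pure bundle has no sections if $\mu<0$. It has non-zero sections and no $H^1$ if $\mu>0$, and it is globally generated if $\mu\geq2$.

\begin{lem}\label{lem:tube}
Let $S'$ be $S$, or its blowup at a point outside $\Gamma$. Let $\F$ be a vector bundle on $S'$ such that $\F|_\Gamma$ is pure of positive slope. Then $h^1(\F(t\Gamma))$ is bounded for $t\geq0$, and
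\[
H^0\big(S',\F(t\Gamma)\big)\to H^0\big(\Gamma,\F(t\Gamma)|_\Gamma\big)
\]
is surjective for $t\gg0$. In particular $h^0(\F(t\Gamma))\to\infty$.
\end{lem}

\begin{proof}
Since $H^1(\Gamma,\F(t\Gamma)|_\Gamma)=0$, the maps $H^1(\F((t-1)\Gamma))\to H^1(\F(t\Gamma))$ are surjective. Hence they are bijective for $t\gg0$, and the long exact sequence gives the result.
\end{proof}

\begin{lem}\label{lem:ample}
Let $S'$ be the blowup of $S$ at a point outside $\Gamma$, with exceptional curve $E$, and let $L$ be a rational class with $L\cdot\Gamma>0$. Then $L+t\Gamma$ is effective for $t\gg0$. If moreover $L\cdot E>0$, then $L+t\Gamma$ is ample for $t\gg0$.
\end{lem}

\begin{proof}
We may assume that $L$ is integral and $L\cdot\Gamma\geq2$. By Lemma \ref{lem:tube}, the base locus of $|L+t\Gamma|$ is disjoint from $\Gamma$ for $t\gg0$. By \eqref{eq:meets}, the only curve it can contain is $E$. If $L\cdot E>0$, it follows that $L+t\Gamma$ is nef, and then $L+(t+1)\Gamma$ is ample by the Nakai-Moishezon criterion.
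\end{proof}

\section{Blowups with effective anticanonical class}

In this section we determine $\Eff(X_{n,r})$ for $r<r_0(n)$.

\begin{lem}\label{lem:antican}
If $r<r_0(n)$, then $-K_X=(n+1;(n-1)^r)$ is effective.
\end{lem}

\begin{proof}
If $r\leq n+3$, the points lie on a rational normal curve. The Hankel matrix of size $s=\lfloor n/2\rfloor+1$ has rank one along this curve, so its determinant is a section of $(s;(s-1)^r)$. This suffices, as $\frac{s-1}{s}\geq\frac{n-1}{n+1}$. In the other cases we count conditions. The classes $(3;1^9)$ on $X_{2,9}$, $(2;1^9)$ on $X_{3,9}$, $(5;3^8)$ on $X_{4,8}$ and $(3;2^9)$ on $X_{5,9}$ have at least $10-9$, $10-9$, $126-120$ and $56-54$ independent sections.
\end{proof}

\begin{prop}\label{prop:positive}
Assume that $r<r_0(n)$. Then $\Eff(X)$ is spanned by $\W\cdot E_r$ and $-K_X$, and
\[
\Eff(X)\cap\overline C=\Psef(X)\cap\overline C=\Sigma,\quad\text{where }\ \Sigma=\{D\in\overline C\mid d\geq0,\ d\geq m_1\}.
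\]
In particular, $\Sigma$ is a rational polyhedral fundamental domain for $\W$ on $\Eff(X)$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the cone spanned by $\W\cdot E_r$ and $-K_X$. It is $\W$-stable and contained in $\Eff(X)$. Clearly $\Psef(X)\cap\overline C\subset\Sigma$, so it suffices to show that $\Sigma\subset\mathcal C$.

\smallskip
\emph{Step 1.} For $0\leq j\leq n$, let $A_j$ be the class with
\[
d=n+1-j,\qquad k_1=\dots=k_j=0,\qquad k_{j+1}=\dots=k_r=2.
\]
We claim that $A_j\in\mathcal C$. We have $A_0=-K_X$. For $1\leq j\leq n-2$, the class $A_j$ is the image under $\iota^j$ of the anticanonical class of $X_{n-j,r-j}$, which is effective by Lemma \ref{lem:antican}. The Weyl group of $X_{n-j,r-j}$ is finite, so its effective cone is spanned by the orbit of an exceptional divisor \cite[Theorem 2.7]{CT06}, and $\iota^j$ maps this orbit into $\W\cdot E_r$. Finally, $A_{n-1}$ and $A_n$ are non-negative combinations of the $E_i$ and of $H-E_1-\dots-E_n\in\W\cdot E_r$.

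\smallskip
\emph{Step 2.} Let $D\in\Sigma$, write $k_i=k_i(D)$, and put $k_0=0$. By \eqref{eq:chamber} and Step 1, the class
\[
D'=\frac12\sum_{j=0}^n(k_{j+1}-k_j)A_j
\]
lies in $\mathcal C$. Its degree is $d'=\frac12(k_1+\dots+k_{n+1})\geq d$, and $k_i(D')=\min(k_i,k_{n+1})$. Choose $\lambda\in[0,1]$ with $d=\lambda d'$. Then
\[
D=\lambda D'+\sum_{i=1}^r\big(k_i-\lambda k_i(D')\big)E_i\in\mathcal C.\qedhere
\]
\end{proof}

In the three affine cases we denote by $\delta$ the primitive class on the anticanonical ray:
\begin{equation}\label{eq:delta}
(3;1^9)\text{ on }X_{2,9},\qquad(2;1^8)\text{ on }X_{3,8},\qquad(3;2^9)\text{ on }X_{5,9}.
\end{equation}
It is effective, and $(\delta,\delta)=\deg_K\delta=0$. We also write $\delta$ for its images under powers of $\iota$.

\begin{lem}\label{lem:affine}
Let $Y$ be one of the varieties in \eqref{eq:delta}, and let $D$ be a rational class on $Y$ with $(D,\delta)>0$. Then $D+t\delta$ is effective for $t\gg0$.
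\end{lem}

\begin{proof}
We may assume that $D$ is integral. For a large integer $t$, the class $D+t\delta$ lies in the $\W$-stable cone $\{(x,x)>0,\ d>0\}$. So its orbit meets $\overline C$. Since $\delta$ is fixed by $\W$ and has $d>m_1>0$, adding a further multiple of $\delta$ gives a class in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:nine}]
We have $-K_X=2Q$ and $(Q,Q)=-1$, so $Q^\perp$ has signature $(1,8)$. The class $f=Q+E_9$ lies on $\partial\mathcal P$, and $wE_9=wf-Q$ for $w\in\W$. The Weyl group of $T_{2,4,5}$ has finite covolume in hyperbolic $8$-space \cite[\S6.8--6.9]{Hum90}, so all its orbits on the sphere at infinity are dense. Hence the accumulation rays of $\W\cdot E_9$ are exactly the rays of $\partial\mathcal P$. By Proposition \ref{prop:positive}, $\Psef(X)$ is spanned by $Q$, $\W\cdot E_9$ and $\partial\mathcal P$.

Let $0\neq\eta\in\partial\mathcal P$ be proportional to no $wf$. The form $(\eta,\cdot)$ vanishes on $Q$ and $\eta$, and is positive on all the other generating rays. So $Q$ and $\eta$ span a face of $\Psef(X)$, in which the only effective classes are the multiples of $Q$.
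\end{proof}

One of these rays is spanned by Lesieutre's divisor with non-closed diminished base locus \cite{Les14}.

\section{Blowups at $n+7$ and $n+5$ points}\label{sec:bundles}

\subsection{Rank two bundles}\label{subsec:bundles}

Let $Y=X_{n',r'}$, and choose vectors $q_i\in\C^{n'+1}$ representing the blown up points. They trivialise $\OO_Y(H)$ on each $E_i$. With $M=H-\sum E_i$, we get an exact sequence
\begin{equation}\label{eq:basic}
0\to\OO_Y(M)\to\OO_Y(H)\to\bigoplus\OO_{E_i}\to0.
\end{equation}
For $z\in\C^{r'}$, let $\V_z\subset\OO_Y(H)\oplus\OO_Y w$ be the sheaf of local sections $\ell+gw$ such that $\ell+z_ig$ vanishes on $E_i$ for each $i$. It is the pullback of \eqref{eq:basic} along $-z\colon\OO_Y\to\bigoplus\OO_{E_i}$, so there is an extension
\begin{equation}\label{eq:ext}
0\to\OO_Y(M)\to\V_z\to\OO_Y\to0.
\end{equation}

Now consider $X=X_{n'+h,r'+h}$. Choose coordinates $(x,w_1,\dots,w_h)$ on $\pr^{n'+h}$ in which the first $h$ points are the coordinate points of $w_1,\dots,w_h$, and write the other points as $(q_i,z_i^{(1)},\dots,z_i^{(h)})$. Put $\V_a=\V_{z^{(a)}}$.

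\begin{lem}\label{lem:sections}
Let $D=(d;d-k_1,\dots,d-k_h,m_1,\dots,m_{r'})$ be an integral class with all $k_a\geq0$, and let $k=\sum k_a$. Then $H^0(X,D)=H^0(Y,\F_D)$, where
\[
\F_D=\bigotimes_{a=1}^h\Sym^{k_a}\V_a\otimes\OO_Y\Big((d-k)H-\sum(m_i-k)E_i\Big).
\]
\end{lem}

\begin{proof}
The sections of $\F_D$ outside $\bigcup E_i$ are the forms of degree $d$ which have degree at most $k_a$ in $w_a$. These are the forms with the required multiplicities at the first $h$ points. Fix $i$ and a linear form $x_0$ with $x_0(q_i)=1$. Along $E_i$, the bundle $\V_a$ has the local basis $u_a=w_a-z_i^{(a)}x_0$ and $sx_0$, where $s$ is an equation of $E_i$. So a form extends across $E_i$ if and only if, for each multi-index $j$, the coefficient of $u^j$ vanishes to order at least $m_i-|j|$ at $q_i$. This says that the form has multiplicity at least $m_i$ at $(q_i,z_i^{(1)},\dots,z_i^{(h)})$.
\end{proof}

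For the rest of this section we consider two cases.
\begin{itemize}[leftmargin=*]
\item $Y=X_{2,9}$. We put $S=Y$ and $e=3$.
\item $Y=X_{3,8}$. We let $S$ be a very general member of the pencil $|\delta|$, and put $e=2$. Then $S$ is a smooth quadric blown up at eight very general points, hence a plane blown up at nine very general points, and $\OO_S(S)=\OO_S(\Gamma)$.
\end{itemize}
In both cases Subsection \ref{subsec:nine} applies to $S$. The curve $\Gamma$ meets each $E_i$ transversally in one point, $M\cdot\Gamma=-2e$, and $(M|_S)^2$ equals $-8$ or $-6$.

\begin{lem}\label{lem:generic}
Let $\Lambda\subset\Pic(\Gamma)$ be a countable subgroup. For very general $z$:
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item $H^0(\Gamma,\V_z\otimes\LL)=0$ if $\deg\LL<e$, or if $\deg\LL=e$ and $\LL\in\Lambda$;
\item $\V_z|_\Gamma$ is pure of slope $-e$.
\end{enumerate}
\end{lem}

\begin{proof}
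As $H^1(\Gamma,H)=0$, the linear map sending $z$ to the class of \eqref{eq:ext} in $H^1(\Gamma,M)\simeq\C^{2e}$ is surjective. Suppose that $\LL^{-1}\to\V_z|_\Gamma$ is non-zero and $\deg\LL\leq e$. This map cannot factor through $\OO_\Gamma(M)$. So $\LL=\OO_\Gamma(Z)$ with $Z$ effective, and the extension class lies in the kernel of $H^1(\Gamma,M)\to H^1(\Gamma,M+Z)$, which has dimension at most $\deg Z$. The union of these kernels over all $Z$ of degree less than $e$ has dimension at most $2e-2$. Their union over a fixed linear system of degree $e$ has dimension at most $2e-1$. This proves (a).

If $\deg\LL=e+1$, then $\V_z\otimes\LL$ has two independent sections by Riemann-Roch. Their wedge product has a zero, so some non-zero section has a zero. This gives a subbundle of $\V_z|_\Gamma$ of degree at least $-e$, hence exactly $-e$ by (a).
\end{proof}

We choose $z^{(1)},\dots,z^{(h)}$ very general, one after the other. For $z^{(a)}$ we apply Lemma \ref{lem:generic} with $\Lambda$ generated by $\Pic(S)|_\Gamma$ and by the line bundles which are the graded pieces of $\V_1|_\Gamma,\dots,\V_{a-1}|_\Gamma$.

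\subsection{Divisors of slope zero}

Consider the fibre product
\[
\pi\colon P_h=\pr(\V_1|_S)\times_S\dots\times_S\pr(\V_h|_S)\to S,
\]
with tautological classes $\xi_a$ such that $\pi_*\OO(\xi_a)=\V_a|_S$. Define the \emph{slope} of a class by
\[
\mu\Big(\sum k_a\xi_a+\pi^*L\Big)=L\cdot\Gamma-e\sum k_a.
\]
If the class is integral and all $k_a\geq0$, its direct image restricts on $\Gamma$ to a pure bundle of this slope. Note that $\mu(\pi^*\Gamma)=0$.

\begin{lem}\label{lem:disc}
Every prime divisor $B\neq\pi^{-1}(\Gamma)$ on $P_h$ has positive slope.
\end{lem}

\begin{proof}
We argue by induction on $h$, the case $h=0$ being \eqref{eq:meets}. The equation of $B$ restricts to a non-zero section of $(\pi_*\OO(B))|_\Gamma$, so $\mu(B)\geq0$. Suppose that $\mu(B)=0$. Write $B\sim k\xi_h+B'$ with $B'$ pulled back from $P_{h-1}$, so that $\mu(B')=ek$. If $k=0$, then $B$ is the preimage of a prime divisor on $P_{h-1}$, contrary to the induction hypothesis.

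If $k=1$, then $(\pi_*\OO(B))|_\Gamma$ is an iterated extension of bundles $\V_h\otimes\LL$ with $\deg\LL=e$ and $\LL\in\Lambda$. By Lemma \ref{lem:generic}(a) it has no sections, a contradiction.

Let $k\geq2$, and regard the equation of $B$ as a binary form of degree $k$ over $P_{h-1}$. Since $B$ is reduced, its discriminant is non-zero. It is a section of $(2k-2)B'+k(k-1)\pi^*M$, and this class has slope
\[
(2k-2)ek-2ek(k-1)=0.
\]
By induction, the discriminant vanishes only over $\Gamma$. Hence $B\to P_{h-1}$ is a connected finite \'etale cover of degree $k$ over the preimage of $S\setminus\Gamma$. This preimage is a tower of $\pr^1$-bundles over $S\setminus\Gamma$, so it is simply connected. This is again a contradiction.
\end{proof}

The next lemma is in the spirit of the analysis of pseudoeffective rank two bundles in \cite[Chapter IV]{Nak04}.

\begin{lem}\label{lem:hodge}
No class $k\xi_1+\pi^*L$ on $P_1$ with $k>0$ and slope zero is pseudoeffective.
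\end{lem}

\begin{proof}
Put $\zeta=\xi_1-\frac12\pi^*M$, so that $\mu(\zeta)=0$. Since $c_2(\V_1|_S)=0$, we have $\zeta^2=\frac14\pi^*M^2$. Therefore $\zeta^3=\frac14(M|_S)^2<0$, and $\zeta^2\cdot\pi^*L=0$ for all $L$.

\smallskip
\emph{Step 1.} Let $A$ be ample on $S$ and let $\epsilon>0$ be rational. We show that $N=\zeta+\pi^*(\epsilon A+t\Gamma)$ is nef for $t\gg0$. Choose $j>0$ such that $j(\zeta+\epsilon\pi^*A)$ is integral of slope at least $2$, and apply Lemma \ref{lem:tube} to its direct image. For large integers $t$, the base locus of $|jN|$ is disjoint from $\pi^{-1}(\Gamma)$. By \eqref{eq:meets}, its image in $S$ is finite. As $N$ is positive on the fibres of $\pi$, it is nef.

\smallskip
\emph{Step 2.} Suppose that $D=\zeta+\pi^*L$ is pseudoeffective and $L\cdot\Gamma=0$. By the divisorial Zariski decomposition \cite[Chapter III, \S1]{Nak04}, $D$ is the sum of a class in the closed movable cone and an effective $\R$-divisor. By Lemma \ref{lem:disc}, $\mu$ is non-negative on $\Psef(P_1)$, and the second summand is a multiple of $\pi^*\Gamma$. After changing $L$ by a multiple of $\Gamma$, we may thus assume that $D$ lies in the closed movable cone.

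General members of two linear systems without fixed components meet properly. Hence $D^2\cdot N\geq0$. On the other hand $L^2\leq0$ by the Hodge index theorem, so
\[
D^2\cdot N=\zeta^3+L^2+2\epsilon\,L\cdot A<0
\]
for small $\epsilon$. This is a contradiction.
\end{proof}

We can now return to the blowups of projective space.

\begin{prop}\label{prop:bundlecase}
Let $X=X_{n'+h,r'+h}$ with $(n',r')\in\{(2,9),(3,8)\}$ and $h\geq1$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item Every effective class $D$ satisfies $(D,\delta)\geq0$. If equality holds, then $k_1(D)=\dots=k_h(D)=0$.
\item If $h=1$ and $\epsilon>0$ is rational, then $-K_X+\epsilon H+t\delta$ is effective for $t\gg0$.
\item If $h=1$, then $-K_X+t\delta$ is not pseudoeffective for any $t\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}
In the notation of Lemma \ref{lem:sections}, $\F_D|_\Gamma$ is pure of slope
\[
(n'+1)d+ek-\sum m_i=(D,\delta),
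\]
and $\F_{D+t\delta}=\F_D(t\delta)$.

(a) It suffices to treat an integral class $D$ with a non-zero section. This gives a non-zero section of $\F_D$. If $Y=X_{3,8}$, we divide it by the highest possible power of the equation of $S$, which does not change the slope, and restrict to $S$. In both cases we get an effective divisor on $P_h$ with coefficients $k_a$ and slope $(D,\delta)$. By Lemma \ref{lem:disc}, the slope is non-negative, and it vanishes only if the divisor is a multiple of $\pi^*\Gamma$.

(b) Let $D$ be a positive integral multiple of $-K_X+\epsilon H$ lying in $N^1(X)$. Then $(D,\delta)>0$. For $Y=X_{2,9}$ the claim follows from Lemma \ref{lem:tube}. For $Y=X_{3,8}$, put $\F_t=\F_D(tS)$, and suppose that $H^0(Y,\F_t)=0$ for all $t\geq0$. Restricting to $S$ gives
\[
h^1(Y,\F_t)\leq h^1(Y,\F_{t-1})-h^0(S,\F_t|_S)+h^1(S,\F_t|_S).
\]
By Lemma \ref{lem:tube} this forces $h^1(Y,\F_t)\to-\infty$, which is absurd.

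(c) By Lemma \ref{lem:sections}, a pseudoeffective class $-K_X+t\delta$ would give a pseudoeffective class $2\xi_1+\pi^*L$ of slope zero on the bundle $\pr(\V_1)$ over $Y$. For $Y=X_{2,9}$ this contradicts Lemma \ref{lem:hodge}. For $Y=X_{3,8}$, write this class as a limit of effective $\Q$-divisors. Their multiplicities along the preimage of $S$ are bounded, so we may assume that they converge. Removing this component and restricting to $P_1$, we reach the same contradiction.
\end{proof}

\section{Blowups at $n+4$ points}

In this section $r=n+4$ and $n\geq6$. We regard $X=X_{n,r}$ as $X_{5+h,9+h}$ with $h=n-5$, so that $\delta=(3;3^{h},2^9)$.

We use Gale duality \cite{DO88}. Let $q_1,\dots,q_r\in\C^3$ be very general, and let $R\subset\C^r$ consist of the vectors $(\ell(q_1),\dots,\ell(q_r))$, where $\ell$ runs through the linear forms on $\C^3$. The standard basis of $\C^r$ gives $r$ very general points in the projective space of lines in $\C^r/R$. For an integral class $D$ we obtain
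\begin{equation}\label{eq:gale}
H^0(X,D)=\big\{F\in\C[z_1,\dots,z_r]_d\ \big|\ F\text{ is $R$-invariant},\ \deg_{z_i}F\leq k_i(D)\big\},
\end{equation}
where $R$ acts by translations.

\begin{prop}\label{prop:theta}
Let $X=X_{6,10}$ and let $\epsilon>0$ be rational. Then $-K_X+\epsilon H+t\delta$ is effective for $t\gg0$.
\end{prop}

\begin{proof}
Let $S'$ be the blowup of $\pr^2$ at $q_1,\dots,q_{10}$, and let $\Gamma\subset S'$ be the cubic through the last nine points. Consider the class $M$ and the bundles $\V_z$ of Subsection \ref{subsec:bundles} on $S'$. Define a linear map $\Theta\colon N^1(S')_\R\to N^1(X)_\R$ by requiring that $\Theta(L)$ has
\[
d=-\tfrac12M\cdot L,\qquad k_i=L\cdot E_i.
\]
Then $\Theta(\Gamma)=\delta$, $\Theta(-2K_{S'})=-K_X$ and $\Theta(8H-\sum E_i)=H$. By Lemma \ref{lem:ample}, there is an integer $t_0$ for which
\[
L_0=-2K_{S'}+\epsilon\Big(8H-\sum E_i\Big)+t_0\Gamma
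\]
is ample. It suffices to show that $\Theta(L)$ is effective for $L=L_0+t\Gamma$ and some integer $t>0$.

\smallskip
\emph{Step 1.} Fix a very general $z^0$. We show that $\V=\V_{z^0}$ is slope stable with respect to $L$ for $t\gg0$. Its slope is $\frac12M\cdot L=-3t+\frac12M\cdot L_0$, which is negative, so $\OO(M)$ does not destabilise it. By \eqref{eq:ext}, any other saturated subsheaf of rank one has the form $\OO(-B)$ with $B$ effective. Its restriction to $\Gamma$ maps non-trivially to $\V|_\Gamma$. Lemma \ref{lem:generic}(a), with $\Lambda=\Pic(S')|_\Gamma$, gives $B\cdot\Gamma\geq4$. Hence $-B\cdot L\leq-4t$, which proves stability.

\smallskip
\emph{Step 2.} By the restriction theorem \cite{MR82}, $\V$ is semistable on a general curve $Z\in|jL|$ for a suitable large and divisible $j$. We may assume that $Z$ is smooth and transversal to the $E_i$, and that $M\cdot Z$ is even. By Raynaud's theorem \cite{Ray82}, a semistable bundle of rank two and even degree on a smooth curve has a twist by a line bundle with no cohomology. Let $\V|_Z\otimes\NN$ be such a twist.

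For every $z\in\C^{10}$, the extension \eqref{eq:ext} gives a coboundary map
\[
\partial_z\colon H^0(Z,\NN)\to H^1\big(Z,\NN(M)\big).
\]
It is bijective for $z=z^0$. Moreover $H^1(Z,\NN)=0$, so both spaces have dimension $\chi(\NN)=-\frac12M\cdot Z$. Up to sign, $\partial_z$ restricts a section to the sets $Z\cap E_i$, multiplies by the $z_i$, and applies the coboundary map of \eqref{eq:basic}. So $\partial_z$ is linear in $z$, it vanishes for $z\in R$, and the coefficient of $z_i$ has rank at most $Z\cdot E_i$. By \eqref{eq:gale}, $\det\partial_z$ is a non-zero section of $\Theta(Z)=j\Theta(L)$.
\end{proof}

\begin{prop}\label{prop:pluecker}
Let $X=X_{n,n+4}$ with $n\geq6$. Every effective class $D$ satisfies $(D,\delta)\geq0$. If equality holds, then $k_1(D)=\dots=k_h(D)=0$.
\end{prop}

\begin{proof}
It suffices to treat an integral class $D$ with a non-zero section.

\smallskip
\emph{Step 1.} Let $\W_0\subset\W$ be generated by the reflections in $\alpha_0,\alpha_{h+1},\dots,\alpha_{h+8}$. It fixes $\delta$, and $\delta$ is the combination of these nine roots with coefficients $3,1,2,3,4,5,6,4,2$. Minimising $d$ on $\W_0\cdot D$ and reordering the last nine multiplicities, we find a class in this orbit which pairs non-negatively with the nine roots. Hence $(D,\delta)\geq0$.

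Assume that equality holds. Then this class is orthogonal to the nine roots, so it is fixed by $\W_0$ and equals $D$. In other words,
\begin{equation}\label{eq:invariant}
k_{h+1}=\dots=k_r,\qquad k_1+\dots+k_{n+1}=2d.
\end{equation}
Suppose that one of $k_1,\dots,k_h$ is positive. After renumbering, $k_1>0$.

\smallskip
\emph{Step 2.} We construct a hypersurface in an auxiliary projective space. Treat the coordinates of $q=(q_1,\dots,q_r)$ as indeterminates. Let $V$ be the $\C(q)$-vector space defined by \eqref{eq:gale}, with basis $F_1,\dots,F_s$, where $s\geq1$. Take $s$ copies $z^{(1)},\dots,z^{(s)}$ of the variables, and put
\[
\Phi=c(q)\cdot\det\big(F_b(z^{(a)})\big)_{a,b}.
\]
Here $c\in\C(q)$ is chosen so that $\Phi$ is a non-zero polynomial in all the variables, with no non-constant factor in $\C[q]$. This determines $\Phi$ up to a constant.

Consequently, $\Phi$ is preserved up to a constant by the following substitutions, each of which preserves $V$:
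\begin{itemize}[leftmargin=*]
\item scaling the pair $(q_1,z_1)$;
\item permuting the last nine pairs $(q_i,z_i)$;
\item the action of $\GL_3$ on $q$.
\end{itemize}
It is also invariant under translating any one of the $z^{(a)}$ by $R$.

Write $x=q_1$ and $w_a=z_1^{(a)}$. The first substitution shows that $\Phi$ is homogeneous in $(x,w_1,\dots,w_s)$, say of degree $d'$. For very general values of the remaining variables, it defines a hypersurface in $\pr^{s+2}$, of degree at most $k_1$ in each $w_a$. The second substitution shows that this hypersurface has the same multiplicity $m'$ at the nine points $(q_i,z_i^{(1)},\dots,z_i^{(s)})$ with $i>h$. Thus
\[
D'=\big(d';(d'-k_1)^s,(m')^9\big)\in\Eff(X_{2+s,9+s}).
\]

\smallskip
\emph{Step 3.} We prove that
\begin{equation}\label{eq:relation}
d'+sk_1=3m'.
\end{equation}
Let $\Psi$ be the restriction of $\Phi$ to the slice where $q_{n+2},q_{n+3},q_{n+4}$ form the standard basis of $\C^3$ and $z_i^{(a)}=0$ for $i\geq n+2$. The open set where these three vectors are independent is the product of this slice with the group generated by $\GL_3$ and the translations. This group acts on all the vectors $(q_i,z_i^{(1)},\dots,z_i^{(s)})$ by the same linear maps. So $\Psi$ has no non-constant factor depending only on $q$, and $d'$ and $m'$ can be computed from $\Psi$. The last three points are now the coordinate points of $x_1,x_2,x_3$, whence
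\begin{equation}\label{eq:xdegree}
\deg_{x_j}\Psi=d'-m'\qquad(j=1,2,3).
\end{equation}

On the slice, $V$ is the space of forms of degree $d$ in $z_1,\dots,z_{n+1}$ which have degree at most $k_i$ in $z_i$, and multiplicity at least $d-k_r$ at the three points $(q_{1j}:\dots:q_{n+1,j})$. Write $1/q$ and $1/z$ for the inversion of all coordinates. By \eqref{eq:invariant}, the Cremona transformation
\[
F(q;z)\mapsto z_1^{k_1}\cdots z_{n+1}^{k_{n+1}}\,F(1/q;1/z)
\]
is a semilinear involution of $V$. Taking determinants, we get
\[
\prod_{a,i}\big(z_i^{(a)}\big)^{k_i}\cdot\Psi(1/q;1/z)=\rho(q)\,\Psi(q;z)
\]
for a rational function $\rho$. Both $\Psi$ and the left hand side are primitive as polynomials in $z$ over the ring of Laurent polynomials in $q$. Hence $\rho$ is a unit of this ring, that is, a monomial.

It follows that the set of exponents of $(x,w)$ occurring in $\Psi$ is stable under an involution
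\[
(u,v)\mapsto(c_1,c_2,c_3,k_1,\dots,k_1)-(u,v)
\]
with $c_j\in\Z$. As $x_j$ does not divide $\Psi$, the least value of $u_j$ is $0$, so its greatest value is $c_j$. By \eqref{eq:xdegree}, $c_j=d'-m'$. Every exponent has total degree $d'$, and therefore $2d'=3(d'-m')+sk_1$. This is \eqref{eq:relation}.

\smallskip
\emph{Step 4.} Let $\delta'=(3;3^s,1^9)$ on $X_{2+s,9+s}$. By \eqref{eq:relation},
\[
(D',\delta')=3d'+3sk_1-9m'=0,
\]
while $k_1(D')=k_1>0$. This contradicts Proposition \ref{prop:bundlecase}(a).
\end{proof}

\section{Proofs of the main results}

We first collect what we know about $X=X_{n,r_0(n)}$. For $n=2$ we put $\delta=(3;1^9,0)$. For $n\geq3$ we have $X=X_{n'+h,r'+h}$ with $h\geq1$, where
\[
(n',r')=(2,9)\text{ if }n=3,\qquad(3,8)\text{ if }n=4,5,\qquad(5,9)\text{ if }n\geq6,
\]
and $\delta$ comes from \eqref{eq:delta}. In all cases we write $\gamma=(\cdot,\delta)$. We have $\gamma(-K_X)=0$ and $\deg_K(-K_X)=(n-1)r_0(n)-(n+1)^2>0$.

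\begin{prop}\label{prop:key}
Let $X=X_{n,r_0(n)}$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item If $D$ is effective, then $\gamma(D)\geq0$, and $\gamma(D)=0$ implies $\deg_KD\leq0$.
\item There is no constant $c$ such that $\deg_K\leq c\gamma$ on $\Eff(X)$.
\item If $G\subset\GL(N^1(X))$ preserves $\Eff(X)$ and fixes $\delta$, then a subgroup of finite index in $G$ preserves $\gamma$ and $\deg_K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta$ be the cone of linear forms which are non-negative on $\Eff(X)$ and vanish on $\delta$. In (c), the group $G$ preserves $\Delta$.

\smallskip
\emph{Case 1: $n\geq3$.} The subspace $U=\{k_1=\dots=k_h=0\}$ is the image of $N^1(X_{n',r'})_\R$ under $\iota^h$. On it, $\deg_K$ is a multiple of $\gamma$. So (a) follows from Propositions \ref{prop:bundlecase}(a) and \ref{prop:pluecker}.

Take the effective classes $-K+\epsilon H+t\delta$ on $X_{n'+1,r'+1}$ provided by Propositions \ref{prop:bundlecase}(b) and \ref{prop:theta}, and apply $\iota^{h-1}$. We get effective classes $D_\epsilon$ on $X$ with $k_1=\dots=k_{h-1}=0$. As $\epsilon\to0$, we have $k_h(D_\epsilon)\to2$ and $\gamma(D_\epsilon)\to0$, while $\deg_KD_\epsilon$ has a positive limit. This proves (b).

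For (c), we claim that $\Delta$ is spanned by the independent integral forms $\gamma,k_1,\dots,k_h$. They certainly lie in $\Delta$. Conversely, let $\phi\in\Delta$. By Lemma \ref{lem:affine}, $\phi$ is non-negative on the half-space $\gamma>0$ of $U$. Hence $\phi=c_0\gamma+\sum c_ak_a$ with $c_0\geq0$. Evaluating on $D_\epsilon$, and on its images under permutations of the first $h$ points, we find that all $c_a\geq0$. This proves the claim. A subgroup of finite index in $G$ therefore fixes $\gamma,k_1,\dots,k_h$, and $\deg_K$ is a linear combination of these forms.

\smallskip
\emph{Case 2: $n=2$.} By \eqref{eq:meets}, $\gamma$ is non-negative on $\Eff(X)$, and the face $\gamma=0$ is spanned by $\delta$ and $E_{10}$. This gives (a). By Lemma \ref{lem:ample}, $\Eff(X)+\R\delta$ contains every rational class with $\gamma>0$. This gives (b), and shows that $\Delta=\R_{\geq0}\gamma$.

So $G$ fixes $\gamma$, hence $E_{10}$, and it acts on the quotient cone $\Eff(X_{2,9})$. There it permutes the extremal rays other than that of $\delta$, which are spanned by the $(-1)$-curves. If $B$ is a $(-1)$-curve on $X_{2,9}$, then $B+tE_{10}$ is effective on $X$ exactly for $t\geq0$, because the tenth point does not lie on $B$. Hence $G$ permutes the pullbacks of these curves. They span the hyperplane $m_{10}=0$. So $G$ preserves $m_{10}$, and also $\deg_K=m_{10}-\gamma$.
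\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:positive}, (ii) implies (iii) and (v). Clearly (iii) implies (i) and (iv), and (v) implies (vi). So let $r\geq r_0=r_0(n)$. We have to exclude (i), (iv) and (vi). Put $X_0=X_{n,r_0}$. The pushforward $p_*$ along $X\to X_0$ maps $\Eff(X)$ onto $\Eff(X_0)$.

If (i) holds, then $-K_{X_0}$ is effective, contrary to Proposition \ref{prop:key}(a).

Assume (iv). We may take the orbits to be those of finitely many integral effective classes $B$. Fix an ample divisor $A$ on $X$. If $wB$ has a negative multiplicity $m_i$, then $wB-|m_i|E_i$ is effective, and hence so is $B-|m_i|w^{-1}E_i$. This gives $|m_i|\leq A^{n-1}\cdot B$. It follows that
\[
\deg_Kp_*(wB)=\deg_KB-\sum_{i>r_0}m_i(wB)
\]
is bounded above by some $c>0$. The numbers $\gamma(p_*(wB))$ are integers. By Proposition \ref{prop:key}(a), the inequality $\deg_K\leq c\gamma$ holds on all the classes $p_*(wB)$, hence on $\Eff(X_0)$. This contradicts Proposition \ref{prop:key}(b).

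Assume (vi). By Lemma \ref{lem:star}, $\Eff(X_0)$ is of polyhedral type. Applying the lemma again with $x=\delta$, we get
\[
\Eff(X_0)+\R\delta=G\cdot\Pi'+\R\delta,
\]
where $G$ preserves $\Eff(X_0)$ and fixes $\delta$, and $\Pi'\subset\Eff(X_0)$ is rational polyhedral. Enlarging $\Pi'$, we may replace $G$ by any subgroup of finite index. By Proposition \ref{prop:key}(c), we may thus assume that $G$ preserves $\gamma$ and $\deg_K$. By Proposition \ref{prop:key}(a), there is a constant $c$ such that $\deg_K\leq c\gamma$ on the finitely many generators of $\Pi'$. Both forms vanish on $\delta$, so the inequality holds on $\Eff(X_0)$. This contradicts Proposition \ref{prop:key}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:psef}]
For $r<r_0(n)$ we apply Proposition \ref{prop:positive}. Let $r\geq r_0(n)$.

Suppose first that $(n,r)$ is $(2,10)$, $(3,10)$ or $(4,9)$. Let $\sigma\subset\over\line C$ be the simplicial cone spanned by $-K_X$, $H$ and $\delta$. By Lemma \ref{lem:ample} and Proposition \ref{prop:bundlecase}(b), the image of $\sigma\cap\Psef(X)$ modulo $\R\delta$ contains $-K_X+\epsilon H$ for all rational $\epsilon>0$. It does not contain $-K_X$. For $n=3,4$ this is Proposition \ref{prop:bundlecase}(c). For $n=2$, the class $\epsilon H-E_{10}+t'\delta$ is ample for $t'\gg0$ by Lemma \ref{lem:ample}, and its product with $-K_X+t\delta$ is $3\epsilon(t+1)-1$, which is negative for small $\epsilon$. So the image is not closed, and $\sigma\cap\Psef(X)$ is not polyhedral.

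Every other pair with $r\geq r_0(n)$ allowed by the hypothesis arises from one of these three by the steps $(n,r)\mapsto(n+1,r+1)$ and $(n,r)\mapsto(n,r+1)$. The corresponding maps on classes are $\iota$ and the pullback. Both are injective, and both preserve and detect pseudoeffectivity, the first by Lemma \ref{lem:cone}. They also preserve the conditions $D\in\overline C$ and $d\geq m_1\geq m_r\geq0$, which hold on $\sigma$. Hence $\Psef(X)$ has a non-polyhedral intersection with a polyhedral subcone of $\overline C$.
\end{proof}

The hypothesis of Theorem \ref{main:psef} is needed only because the proof of Proposition \ref{prop:pluecker} starts from an actual linear system. By Proposition \ref{prop:theta}, a negative answer to the following question would remove it.

\smallskip
{\bf Question.} Is the class $(7;5^{10})+t\,(3;3,2^9)$ on $X_{6,10}$ pseudoeffective for some $t$?

\begin{thebibliography}{ACKM26}

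\bibitem[ACKM26]{ACKM26}
C.~Araujo, A.-M. Castravet, I.~Kaur and D.~Martinelli, \emph{Blowups, Gale duality, and moduli spaces}, arXiv:2605.27152.

\bibitem[CCF19]{CCF19}
C.~Casagrande, G.~Codogni and A.~Fanelli, \emph{The blow-up of $\pr^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo surface}, Rev. Mat. Complut. \textbf{32} (2019).

\bibitem[CT06]{CT06}
A.-M. Castravet and J.~Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. \textbf{142} (2006).

\bibitem[DO88]{DO88}
I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem[Dol83]{Dol83}
I.~Dolgachev, \emph{Weyl groups and Cremona transformations}, Proc. Sympos. Pure Math. \textbf{40}, Part 1, Amer. Math. Soc., 1983.

\bibitem[DVL07]{DVL07}
C.~De Volder and A.~Laface, \emph{On linear systems of $\pr^3$ through multiple points}, J. Algebra \textbf{310} (2007).

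\bibitem[HK00]{HK00}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000).

\bibitem[Hum90]{Hum90}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Ito26]{Ito26}
A.~Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[Kaw97]{Kaw97}
Y.~Kawamata, \emph{On the cone of divisors of Calabi-Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997).

\bibitem[Les14]{Les14}
J.~Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014).

\bibitem[Loo14]{Loo14}
E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. \textbf{150} (2014).

\bibitem[LSX26]{LSX26}
V.~Lazi\'c, I.~Stenger and Z.~Xie, \emph{Generalised Cone Conjecture, I: Beyond Calabi--Yau}, arXiv:2608.26079.

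\bibitem[LU26]{LU26}
A.~Laface and L.~Ugaglia, \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones}, arXiv:2612.07738.

\bibitem[Mor93]{Mor93}
D.~R. Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque \textbf{218} (1993).

\bibitem[MR82]{MR82}
V.~B. Mehta and A.~Ramanathan, \emph{Semistable sheaves on projective varieties and their restriction to curves}, Math. Ann. \textbf{258} (1982).

\bibitem[Muk04]{Muk04}
S.~Mukai, \emph{Geometric realization of $T$-shaped root systems and counterexamples to Hilbert's fourteenth problem}, Encyclopaedia Math. Sci. \textbf{132}, Springer, 2004.

\bibitem[Muk05]{Muk05}
S.~Mukai, \emph{Finite generation of the Nagata invariant rings in A-D-E cases}, RIMS preprint 1502, 2005.

\bibitem[Nak04]{Nak04}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[OAI26a]{OAI26a}
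OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, 2026, github.com/openai/math.

\bibitem[OAI26b]{OAI26b}
OpenAI, \emph{Maximal multipoint Seshadri constants in higher dimensions}, preprint, 2026, github.com/openai/math.

\bibitem[Ray82]{Ray82}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982).

\bibitem[SX23]{SX23}
I.~Stenger and Z.~Xie, \emph{Cones of divisors on $\pr^3$ blown up at eight very general points}, arXiv preprint, 2023.

\bibitem[Tot10]{Tot10}
B.~Totaro, \emph{The cone conjecture for Calabi-Yau pairs in dimension 2}, Duke Math. J. \textbf{154} (2010).

\end{thebibliography}

\end{document}
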